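\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\Bor}{\mathrm{Bor}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Realizing $RO(C_2)$-graded classes]{Realizing $RO(C_2)$-graded cohomology classes by manifolds with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazel defined fundamental classes of invariant submanifolds in $RO(C_2)$-graded cohomology with constant $\Z/2$ coefficients, and proved that they generate the cohomology of every $C_2$-surface. We show that they generate for every closed $n$-dimensional $C_2$-manifold if and only if $n\leq 3$. When embeddings are replaced by arbitrary equivariant maps, we prove generation in all dimensions. We also characterize the classes represented by a single map and find the smallest possible fixed set of a representative. In particular, every Bredon homology class of weight $v\geq 0$ is carried by a closed manifold with involution whose fixed set has codimension at least $v$. Finally, we determine the cohomology of the Thom space of any $C_2$-vector bundle over a finite complex.
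\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebra of $RO(C_2)$-graded Bredon cohomology with $\underline{\Z/2}$-coefficients is now well understood. May's structure theorem \cite{M} lists the modules that can occur for a finite complex, and computations can be found in \cite{H2} and \cite{BLMPT}. Less is known about the geometry of the classes. Hazel \cite{H1} constructed Thom classes for all $C_2$-vector bundles and used them to define fundamental classes of invariant submanifolds. She then used the classification of $C_2$-surfaces to prove that these classes generate the cohomology of any such surface. In this paper we find out what becomes of her generation theorem in every dimension, and we make her description of Thom spaces exact.

We write $H^{p,q}(X)$ for Bredon cohomology in the degree of $\R^{p,q}$, the $p$-dimensional representation with $q$ sign summands, and call $q$ the weight. The cohomology of a point is denoted $\M_2$. It contains classes $\rho$ and $\tau$ in bidegrees $(1,1)$ and $(0,1)$. A class $x\in H^{p,q}(X)$ has an image $\bar x\in H^p_{\Bor}(X)$ in Borel cohomology, and $H^*_{\Bor}(pt)=\Z/2[u]$. Singly graded groups have $\Z/2$ coefficients. A \emph{$C_2$-manifold} is a smooth closed manifold of pure dimension with a smooth involution. Its fixed set is denoted $F$. The components of $F$ are denoted $F_i$, and $F_i$ has normal bundle $N_i$ of rank $c_i$.

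\subsection{Nonequivariant fundamental classes}
Thom \cite{T} proved that every mod $2$ cohomology class of a closed manifold $X$ is Poincar\'e dual to $f_*[Y]$ for some map $f\colon Y\to X$ from a closed manifold. He also showed that in high dimensions $f$ cannot always be an embedding, and Grant and Sz\H{u}cs \cite{GS} showed that it cannot always be an immersion. So Hazel's theorem raises two questions. Up to which dimension do submanifolds suffice? Do maps always suffice?

Both questions depend on the weight. Let $f\colon Y\to X$ be an equivariant map of $C_2$-manifolds, and put $p=\dim X-\dim Y$. Define
\[
\wt(f)=\max\,(c_i-\operatorname{codim}_Y Z),
\]
where $Z$ runs over the components of $Y^{C_2}$ and $F_i\supset f(Z)$. If $Y$ is free, put $\wt(f)=-\infty$. Hazel's construction extends to give classes $[f]_q\in H^{p,q}(X)$ for all $q\geq \wt(f)$, with $\tau[f]_q=[f]_{q+1}$; see Definition \ref{def:class}. Thus a class of low weight needs a representative with a small fixed set. The obvious construction is to apply Thom's theorem away from $F$ and close up the boundary with a mapping cylinder. This creates a fixed set of codimension one, and in general it represents only a $\tau$-multiple of the given class.

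\begin{example}\label{ex:four}
Let $C_2$ act on $S^2\times S^2$ by interchanging the factors. The fixed set is the diagonal, whose normal bundle is $TS^2$. Take two copies of this manifold, remove a conjugate pair of balls from each, and join them by two tubes $C_2\times S^3\times[0,1]$. Call the result $X_4$.

There is an equivariant map $X_4\to S^{1,1}$ that sends the two copies to the two fixed points and the tubes to the two arcs. The generator of $\tH^{1,1}(S^{1,1})$ pulls back to a class that restricts to $\rho$ at points of one fixed sphere and to $0$ at points of the other. A hypersurface representing this class would split a line bundle off $TS^2$, which is impossible. We will see that no $\M_2$-combination of submanifolds represents it either.
\end{example}

\subsection{The main theorems}
The first theorem says that maps always suffice. For $x\in H^{p,q}(X)$, let $D_i(x)$ be the degree in $u$ of $\bar x|_{F_i}\in H^*(F_i)[u]$, where the zero polynomial has degree $-\infty$. One always has $D_i(x)\leq q$.

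\begin{theorem}\label{thm:maps}
Let $X$ be a $C_2$-manifold of any dimension and let $x\in H^{p,q}(X)$.
\begin{enumerate}[label=(\roman*)]
\item There are an equivariant map $f\colon Y\to X$ and finitely many maps $g_r\colon M_r\to F$ from manifolds with trivial action such that
\[
x=[f]_q+\sum_{r\geq 1}\rho^r[g_r]_{q-r}.
\]
In particular, fundamental classes of maps generate $H^{*,*}(X)$ over $\M_2$.
\item We have $x=[f]_q$ for a single map $f\colon Y\to X$ if and only if $D_i(x)\leq c_i$ for all $i$. This is automatic if $q\leq c_i$ for all $i$.
\item In that case $f$ can be chosen so that, for all $i$, every component of $Y^{C_2}$ over $F_i$ has codimension at least $c_i-D_i(x)$. No representative improves on this bound for any $i$ with $\bar x|_{F_i}\neq 0$.
\end{enumerate}
\end{theorem}

This solves Steenrod's realization problem for bigraded Bredon homology. An $m$-dimensional $C_2$-manifold $Y$ whose fixed components all have codimension at least $v$ has a fundamental class $[Y]_v\in H_{m,v}(Y)$, and we prove the following.

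\begin{theorem}\label{thm:homology}
Let $X$ be a finite $C_2$-CW complex and let $v\geq 0$. Every class in $H_{m,v}(X)$ equals $f_*[Y]_v$ for some equivariant map $f\colon Y\to X$, where $Y$ is an $m$-dimensional $C_2$-manifold whose fixed set has dimension at most $m-v$.
\end{theorem}

The statement fails for every $v<0$, as the class $\rho^{-v}\in H_{v,v}(pt)$ shows. For submanifolds we find the exact range of dimensions.

\begin{theorem}\label{thm:embedded}
If $X$ is a $C_2$-manifold of dimension at most $3$, then $H^{*,*}(X)$ is generated over $\M_2$ by fundamental classes of invariant submanifolds. For every $n\geq 4$ there is a connected $n$-dimensional $C_2$-manifold whose cohomology is not generated by such classes, or even by the classes of equivariant immersions.
\end{theorem}

The proof does not use a classification, so it also gives a new proof for surfaces. In higher dimensions submanifolds still suffice in a range of bidegrees; see Corollary \ref{cor:range}. We do not determine the submodule they generate for an arbitrary manifold. For trivial actions that is Thom's embedding problem.

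Finally, let $E$ be a rank $n$ vector bundle over a finite nonfree $C_2$-CW complex $X$, with fiber $\R^{n,q_i}$ over $F_i$. Hazel showed that the summands of $H^{*,*}(X)$ reappear in the cohomology of the Thom space $X^E$, shifted by $n$ in topological degree. She also showed that a free summand of weight $\ell$ acquires some weight between $0$ and $\ell+\max q_i$. We compute these weights. Let $B_p\subset H^*(F)$ be the image of $H^p_{\Bor}(X)$ under restricting to $F$ and setting $u=1$.

\begin{theorem}\label{thm:thom}
For all $p,d\in\Z$, the number of summands $\Sigma^{k+n,\ell'}\M_2$ of $\tH^{*,*}(X^E)$ with $k\leq p$ and $k-\ell'\geq d$ is
\[
\dim\Big(B_p\cap\bigoplus_i H^{\geq d+q_i}(F_i)\Big).
\]
The free summands $\Sigma^{k,\ell}\M_2$ of $H^{*,*}(X)$ can be matched with the free summands $\Sigma^{k+n,\ell'}\M_2$ of $\tH^{*,*}(X^E)$ so that
\[
\min q_i\leq \ell'-\ell\leq \max q_i
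\qquad\text{and}\qquad
\sum(\ell'-\ell)=\sum_i q_i\dim H^*(F_i).
\]
\end{theorem}

Proposition \ref{prop:les} measures the failure of the Thom isomorphism in every bidegree.

\begin{rmk}[Earlier work]
The integer-graded case $v=0$ of Theorem \ref{thm:homology} belongs to Stong's comparison of equivariant bordism with Smith homology \cite{St}, and we claim nothing new there. The theorem of Behrens and Wilson \cite{BW}, that $H\underline{\Z/2}$ is a Thom spectrum over $\Omega^{2,1}S^{3,1}$, can be viewed as a stable counterpart. It does not by itself produce manifolds, since equivariant transversality fails \cite{Si}. That theorem, together with the expansions used for equivariant formal groups in \cite{CGK}, suggested the power series \eqref{eq:h} on which our proof rests.

We use the gluing method of Conner and Floyd \cite{CF} and characteristic numbers in the manner of Kosniowski and Stong \cite{KS}. The generators and the dimension count in Appendix \ref{app} come from Boardman's proof of the five halves theorem \cite{Bo}; see \cite{Hau} for an algebraic version. For Thom spaces, Costenoble and Waner \cite{CW} obtain a Thom isomorphism by enlarging the grading, and Beaudry, Lewis, May, Pauli and Tatum \cite{BLMPT} compute the $RO(C_2)$-graded cohomology of the Thom spaces over $B_{C_2}O(1)$.
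\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:back} collects background. Section \ref{sec:thom} treats Thom spaces, and only its first paragraph is needed later. Section \ref{sec:classes} defines fundamental classes of maps. Section \ref{sec:bordism} gives a criterion for a family of bundles to be the fixed data of a map, and Section \ref{sec:maps} uses it to prove Theorems \ref{thm:maps} and \ref{thm:homology}. Section \ref{sec:embedded} treats submanifolds. Appendix \ref{app} contains the algebraic step needed in Section \ref{sec:maps}.

\section{Background on Bredon cohomology}\label{sec:back}

The ring $\M_2$ is the sum of its \emph{top cone} $\Z/2[\rho,\tau]$ and its \emph{bottom cone}. The bottom cone has basis $\theta/(\rho^i\tau^j)$ for $i,j\geq0$, where $|\theta|=(0,-2)$. Thus $H^{j,g}(pt)$ is $\Z/2$ if $0\leq j\leq g$ or $g+2\leq j\leq 0$, and is zero otherwise. The map $x\mapsto\bar x$ is multiplicative. It sends $\tau$ to $1$, $\rho$ to $u$, and the bottom cone to $0$. The following facts are standard; see \cite[\S\S2--3]{H1} and \cite{M}.

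\begin{lemma}\label{lem:facts}
Let $X$ be a finite $C_2$-CW complex with fixed set $F$.
\begin{enumerate}[label=(\roman*)]
\item $\tau^{-1}H^{*,*}(X)\cong H^*_{\Bor}(X)[\tau^{\pm1}]$.
\item $H^{p,q}(X,F)\cong H^p_{\Bor}(X,F)\cong H^p(X/C_2,F)$ for all $q$. Hence $H^{*,*}(X,F)$ is killed by a power of $\rho$, and restriction to $F$ becomes an isomorphism after inverting $\rho$, or $u$ in the Borel case.
\item $H^{*,*}(F)\cong H^*(F)\otimes\M_2$. Hence the image of $H^{p,q}(F)$ in $H^*(F)[u]$ has degree at most $q$ in $u$. This map is injective for $q\geq0$, and $H^{p,-1}(F)=0$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem 5.1]{M}}]\label{thm:may}
The cohomology of a finite $C_2$-CW complex is a finite direct sum of free modules $\Sigma^{k,\ell}\M_2$ with $k\geq\ell\geq0$ and antipodal modules $\Sigma^{s,0}\tau^{-1}\M_2/(\rho^{r+1})$. The same holds for reduced cohomology.
\end{theorem}

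\section{The cohomology of Thom spaces}\label{sec:thom}

Let $E\to X$ be a rank $n$ $C_2$-vector bundle over a finite complex, with weight $q_i$ over $F_i$. For each integer $w$ with $w\geq q_i$ for all $i$, Hazel \cite[\S3]{H1} provides a Thom class $U_{E,w}\in\tH^{n,w}(X^E)$. When $F\neq\emptyset$, it is $\tau^{w-\max q_i}$ times her class $u_E$. These classes are natural under pullback, they satisfy $\tau U_{E,w}=U_{E,w+1}$, and they map to the usual Thom class in Borel cohomology. By her uniqueness statement, adding a trivial bundle $\R^{a,b}$ to $E$ suspends the Thom class.

To prove Theorem \ref{thm:thom}, we first read off the free summands of any space from its Borel cohomology and its fixed set.

\begin{lemma}\label{lem:count}
Let $T$ be a finite based $C_2$-CW complex. Put $V=\tH^*(T^{C_2})$, and let $B_p(T)\subset V$ be the image of $\tH^p_{\Bor}(T)$ under restricting and setting $u=1$. The number of summands $\Sigma^{k,\ell}\M_2$ of $\tH^{*,*}(T)$ with $k\leq p$ and $k-\ell\geq d$ is $\dim(B_p(T)\cap V^{\geq d})$.
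\end{lemma}

\begin{proof}
Let the classes $x_\alpha$, of bidegree $(k_\alpha,\ell_\alpha)$, generate the free summands. Let $v_\alpha\in V$ be the image of $\bar x_\alpha$. After inverting $\rho$, the $x_\alpha$ form a basis of $V[\tau,\rho^{\pm1}]$ over $\Z/2[\tau,\rho^{\pm1}]$. Setting $\tau=\rho=1$ identifies the part of this module in bidegree $(d,0)$ with $V^{\geq d}$. So the $v_\alpha$ with $k_\alpha-\ell_\alpha\geq d$ form a basis of $V^{\geq d}$, and all the $v_\alpha$ form a basis of $V$.

Inverting $\tau$ instead shows that the $\bar x_\alpha$ form a $\Z/2[u]$-basis of $\tH^*_{\Bor}(T)$ modulo torsion. Torsion restricts to zero on the fixed set, so the $v_\alpha$ with $k_\alpha\leq p$ form a basis of $B_p(T)$. Intersecting the two subspaces gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thom}]
Write $E|_{F_i}=E_i^+\oplus E_i^-$ for the splitting into eigenbundles. The fixed set of $X^E$ is the wedge of the Thom spaces of the $E_i^+$. On the $i$th of these, the Borel Thom class of $E$ restricts to $U_i\sum_j w_j(E_i^-)u^{q_i-j}$, where $U_i$ is the ordinary Thom class of $E_i^+$ and has degree $n-q_i$.

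Consider the isomorphism $H^*(F)\to\tH^*((X^E)^{C_2})$ given on $F_i$ by $a\mapsto a\,w(E_i^-)U_i$. By the Borel Thom isomorphism it carries $B_p$ onto $B_{p+n}(X^E)$. It also carries $C_d=\bigoplus_iH^{\geq d+q_i}(F_i)$ onto the part of degree at least $d+n$. The formula now follows from Lemma \ref{lem:count}.

Fix $k$. The image of $B_k\cap C_d$ in $B_k/B_{k-1}$ has dimension equal to the number of summands $\Sigma^{k+n,\ell'}\M_2$ with $\ell'\leq k-d$. Since $H^{\geq d+\max q_i}(F)\subset C_d\subset H^{\geq d+\min q_i}(F)$, comparison with Lemma \ref{lem:count} for $X_+$ gives
\[
\#\{\ell+\max q_i\leq s\}\leq\#\{\ell'\leq s\}\leq\#\{\ell+\min q_i\leq s\}
\]
for every $s$. Matching the weights in increasing order gives the two inequalities. Finally, summing over all free summands,
\[
\sum(k-\ell)=\sum_{i,j}j\dim H^j(F_i),\qquad \sum(k-\ell')=\sum_{i,j}(j-q_i)\dim H^j(F_i).
\]
Subtracting gives the last formula.
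\end{proof}

Now let $q=\max q_i$, and let $\phi_E$ denote multiplication by $U_{E,q}$.

\begin{prop}\label{prop:les}
For every $g\in\Z$ there is a long exact sequence
\[
\cdots\to H^{f,g}(X)\xrightarrow{\phi_E}\tH^{f+n,g+q}(X^E)\to\bigoplus_i\bigoplus_{j=g+1}^{g+q-q_i}H^{f-j}(F_i)\to H^{f+1,g}(X)\to\cdots.
\]
\end{prop}

\begin{proof}
The map $\phi_E$ is induced by a map of $H\Z/2$-module spectra that is compatible with restriction to $F$. For the pair $(X,F)$ it is the Borel Thom isomorphism, by Lemma \ref{lem:facts}(ii). So its cofibers for $X$ and for $F$ agree. Over $F_i$ it is multiplication by $\tau^{q-q_i}$ followed by the Thom isomorphism for a connected trivial base \cite[\S3]{H1}.

The map $\tau^s\colon H^{*,g}(pt)\to H^{*,g+s}(pt)$ has a $\Z/2$ in its cokernel in each degree $j\geq0$ with $g<j\leq g+s$. It has a $\Z/2$ in its kernel in degree $j+1$ for each $j<0$ in the same interval. So its cofiber has one class in each degree $g<j\leq g+s$. Now tensor with $H^*(F_i)$.
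\end{proof}

The third term vanishes for $f\leq g$, which recovers Hazel's range. For each fixed $g$, the kernel and cokernel of $\phi_E$ have total dimension $\sum_i(q-q_i)\dim H^*(F_i)$. So if $\phi_E$ is an isomorphism in even one weight, then all the $q_i$ are equal.

\section{Fundamental classes of maps}\label{sec:classes}

Throughout this section $X$ is an $n$-dimensional $C_2$-manifold. An equivariant map of $C_2$-manifolds is equivariantly homotopic to a smooth one, so we take maps to be smooth.

\begin{definition}\label{def:class}
Let $f\colon Y\to X$ be equivariant with $\dim Y=n-p$, and let $q\geq\wt(f)$. Choose an equivariant embedding $j\colon Y\to\R^{a,b}$. The normal bundle $\nu$ of $(f,j)\colon Y\to X\times\R^{a,b}$ has rank $p+a$ and weights at most $q+b$. The \textbf{fundamental class}
\[
[f]_q\in H^{p,q}(X)\cong\tH^{p+a,q+b}(X_+\wedge S^{a,b})
\]
is the pullback of $U_{\nu,q+b}$ along the collapse map $X_+\wedge S^{a,b}\to Y^\nu$.
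\end{definition}

Any two choices of $j$ become isotopic in a larger representation. So $[f]_q$ depends only on $q$ and the equivariant homotopy class of $f$. It is additive under disjoint union, it satisfies $\tau[f]_q=[f]_{q+1}$, and its Borel image is the Gysin class $f_!(1)$. When $f$ is the inclusion of a submanifold $Y$ we write $[Y]_q$. This is Hazel's class, multiplied by a power of $\tau$ if $Y$ is nonfree.

\subsection{Localization}
Put $t=u^{-1}$, and grade homologically, so that $|u|=-1$ and $|t|=1$. Let $\xi$ be a rank $k$ bundle over a trivial space, with $C_2$ acting by $-1$. Its Borel Euler class is
\[
e(\xi)=u^k(1+w_1(\xi)t+\dots+w_k(\xi)t^k),
\]
which is invertible once $u$ is. For $x\in H^{p,q}(X)$ and $f\colon Y\to X$, define elements of $H_*(F)[u^{\pm1}]$ by
\[
\kappa(x)=\sum_i[F_i]\cap\frac{\bar x|_{F_i}}{e(N_i)},\qquad
\kappa(f)=\sum_Zf_*\Big([Z]\cap\frac1{e(\nu_Z)}\Big).
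\]
Here $Z$ runs over the components of $Y^{C_2}$, and $\nu_Z$ is the normal bundle of $Z$ in $Y$. The element $\kappa(x)$ is homogeneous of degree $n-p$. The lowest power of $t$ in its $F_i$-component is
\begin{equation}\label{eq:order}
t^{\,c_i-D_i(x)},\qquad\text{and}\qquad c_i-D_i(x)\geq c_i-q.
\end{equation}

After inverting $u$, every $y\in H^*_{\Bor}(Y)$ satisfies the localization formula $y=\sum_Z(\iota_Z)_!\big(y|_Z/e(\nu_Z)\big)$, because both sides have the same restriction to $Y^{C_2}$. Pushing this forward to a point gives
\begin{equation}\label{eq:integral}
\sum_Z\big\langle y|_Z/e(\nu_Z),[Z]\big\rangle=\int_Yy\ \in\ \Z/2[u].
\end{equation}
The constant term of $\int_Yy$ is the value of the underlying class of $y$ on $[Y]$. Pushing forward the formula for $y=1$ along $f$, and applying \eqref{eq:integral} to $\bar xy$ on $X$, gives
\begin{equation}\label{eq:kappa}
\kappa([f]_q)=\kappa(f),\qquad \langle y|_F,\kappa(x)\rangle\in\Z/2[u]\quad\text{for all }y\in H^*_{\Bor}(X).
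\end{equation}

The classes that $\kappa$ does not detect come from free manifolds.

\begin{lemma}\label{lem:free}
If $x\in H^{p,q}(X)$ and $\kappa(x)=0$, then $x=[f]_q$ for a map $f\colon Y\to X$ with $Y$ free.
\end{lemma}

\begin{proof}
We have $\bar x|_F=0$, so $x|_F$ lies in the bottom cones and is killed by a power of $\rho$. By Lemma \ref{lem:facts}(ii), $\rho^kx=0$ for some $k\geq1$. Let $W=X\times S(\R^{k,k})$. The cofiber sequence $X_+\to X_+\wedge S^{k,k}\to\Sigma^{1,0}W_+$ gives an exact sequence
\[
H^{p+k-1,q+k}(W)\to H^{p,q}(X)\xrightarrow{\rho^k}H^{p+k,q+k}(X).
\]
So $x$ is the image of a class $z$ in the left-hand group, which is $H^{p+k-1}(W/C_2)$ because $W$ is free. By Thom's theorem, $z$ is Poincar\'e dual to a map $Y_0\to W/C_2$ from a closed $(n-p)$-manifold. Let $g\colon Y\to W$ be the induced map of double covers. Then $z=[g]_{q+k}$, since the two classes agree in Borel cohomology.

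The map $X_+\wedge S^{k,k}\to\Sigma^{1,0}W_+$ is the collapse map of $W\subset X\times\R^{k,k}$, whose normal bundle is $\R^{1,0}$. Composing collapse maps shows that $x=[f]_q$, where $f$ is $g$ followed by the projection to $X$.
\end{proof}

\section{Fixed data and bordism}\label{sec:bordism}

Let $X$ be a finite $C_2$-CW complex with Borel construction $X_{hC_2}$, and let $\N_*$ denote unoriented bordism.

\begin{definition}
An $m$-dimensional \textbf{datum} over $F$ is a finite family of triples $(Z,\xi,g)$. In each triple $Z$ is a closed connected manifold, $\xi$ is a vector bundle over $Z$ of rank $m-\dim Z$, and $g\colon Z\to F$ is a map. A datum is \textbf{realizable} if it consists of the triples $(Z,\nu_Z,f|_Z)$ for some equivariant map $f\colon Y\to X$ from a $C_2$-manifold.
\end{definition}

The map $g$ and the tautological line bundle $\lambda$ determine a map
\[
P(\xi)\to F\times BC_2\to X_{hC_2}.
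\]
Following \cite{CF}, a datum is realizable if the sum of these maps vanishes in $\N_{m-1}(X_{hC_2})$. Indeed, the double cover of a null bordism is a free manifold over $X$ with boundary $\bigsqcup S(\xi)$, and we glue in the disk bundles $D(\xi)$.

\subsection{A characteristic class}
Let $R$ be the polynomial ring over $\Z/2$ on classes $a_i$ of degree $i$, for those $i\geq1$ such that $i+1$ is not a power of $2$. Put $a_i=0$ for the remaining $i\geq 1$. Define
\begin{equation}\label{eq:h}
h(y)=y+\sum_{j\geq1}(a_{2j-1}+a_{2j}y)(y^2+uy)^j,\qquad K(y)=\frac{y}{h(y)}.
\end{equation}
These series lie in $R[u][[y]]$ and are homogeneous when $|y|=-1$. Since $a_1=0$, we have $K(0)=1$. The series $h$ is chosen so that $h(u)=u$. Moreover
\[
\frac{h(u+y)}{u+y}=1+\sum_{j\geq1}\big(a_{2j-1}+a_{2j}(u+y)\big)(u+y)^{j-1}y^j,
\]
so $K(u+y)$ also lies in $R[u][[y]]$.

For a bundle $\eta$ with Stiefel--Whitney roots $y_l$, put $K(\eta)=\prod_lK(y_l)$. This is a stable multiplicative class. Setting $u=0$ gives the class $K_0$ associated with the series $(1+\sum a_iy^i)^{-1}$. For a closed $i$-manifold $M$, the element $K_0[M]=\langle K_0(TM),[M]\rangle$ equals $s_i[M]\,a_i$ modulo decomposables, where $s_i$ is the power sum characteristic number.

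Thom \cite{T} proved that $\N_*$ is a polynomial ring on any family of manifolds $M^i$ with $s_i[M^i]\neq0$, one for each $i$ such that $i+1$ is not a power of $2$. Hence $K_0\colon\N_*\to R$ is an isomorphism, and it takes such a family to polynomial generators.

\begin{lemma}\label{lem:detect}
Regard $u$ as a class in $H^1(X_{hC_2})$. The map
\[
\N_*(X_{hC_2})\to H_*(X_{hC_2})\otimes R,\qquad [g\colon M\to X_{hC_2}]\mapsto g_*([M]\cap K(TM)),
\]
is injective.
\end{lemma}

\begin{proof}
By \cite[\S17]{CF}, $\N_*(X_{hC_2})$ is free over $\N_*$ on any family of manifolds $M_\alpha$ representing a homogeneous basis $\{\alpha\}$ of $H_*(X_{hC_2})$. Given a nonzero element $\sum[L_\alpha][M_\alpha]$, let $d$ be the largest value of $|\alpha|$ with $[L_\alpha]\neq0$. The class $u$ vanishes on each $L_\alpha\times pt$. So the component of the image in $H_d(X_{hC_2})\otimes R$ is $\sum_{|\alpha|=d}\alpha\otimes K_0[L_\alpha]$, which is nonzero.
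\end{proof}

For a triple $(Z,\xi,g)$, let $x_l$ be the roots of $\xi$, and define
\[
\chi(Z,\xi,g)=g_*\Big([Z]\cap K(TZ)\prod_l\frac1{h(u+x_l)}\Big)\in H_*(F)\otimes R[u^{\pm1}].
\]
Extend $\chi$ additively to data. It is homogeneous of degree $m$ on an $m$-dimensional datum, and it is multiplicative for the product of a datum over a point with a datum over $F$. For the datum of a map $f$, setting all $a_i=0$ turns $\chi$ into $\kappa(f)$.

\begin{prop}\label{prop:criterion}
Let $D$ be a datum such that $\langle y|_F,\chi(D)\rangle\in R[u]$ for all $y\in H^*_{\Bor}(X)$. Then $D$ is realizable.
\end{prop}

\begin{proof}
Let $z\in H^*(Z)[u]$, and evaluate it on $P(\xi)$ by putting $u=w_1(\lambda)$. By the projective bundle formula, $\langle z,[P(\xi)]\rangle$ is the coefficient of $t$ in $\langle z/e(\xi),[Z]\rangle$. We also have
\[
TP(\xi)\oplus\R\cong TZ\oplus(\xi\otimes\lambda),\qquad \frac{\prod_lK(u+x_l)}{e(\xi)}=\prod_l\frac1{h(u+x_l)}.
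\]
Therefore the sum over $D$ of the numbers $\langle y\,K(TP(\xi)),[P(\xi)]\rangle$ is the coefficient of $t$ in $\langle y|_F,\chi(D)\rangle$. By hypothesis this is zero for every $y$. By Lemma \ref{lem:detect}, the sum of the $P(\xi)$ bounds in $X_{hC_2}$.
\end{proof}

\section{Fundamental classes for $C_2$-manifolds}\label{sec:maps}

By Proposition \ref{prop:criterion}, realizability can be checked from $\chi(D)$ modulo nonnegative powers of $u$. The next proposition says that we can prescribe this part of $\chi(D)$ using bundles of large rank. It is proved in Appendix \ref{app}.

\begin{prop}\label{prop:key}
Let $F$ be a finite complex, let $\alpha\in H_d(F)$, and let $v\geq1$. There is a $(d+v)$-dimensional datum $D$ over $F$, all of whose bundles have rank at least $v$, such that
\[
\chi(D)\equiv\alpha t^v\pmod{H_*(F)\otimes R[u]}.
\]
\end{prop}

\begin{theorem}\label{thm:core}
Let $X$ be a finite $C_2$-CW complex, and let $\kappa\in H_*(F)[t]$ be homogeneous of degree $m$. Suppose that $\langle y|_F,\kappa\rangle\in\Z/2[u]$ for all $y\in H^*_{\Bor}(X)$, and that the $F_i$-component of $\kappa$ is divisible by $t^{v_i}$, where $0\leq v_i\leq\infty$. Then $\kappa=\kappa(f)$ for a map $f\colon Y\to X$ from an $m$-dimensional $C_2$-manifold whose fixed components over $F_i$ have codimension at least $v_i$.
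\end{theorem}

\begin{proof}
Write $\kappa=\kappa_0+\sum_i\sum_{v\geq1}\alpha_{i,v}t^v$, with $\kappa_0\in H_m(F)$ and $\alpha_{i,v}\in H_{m-v}(F_i)$. Apply Proposition \ref{prop:key} over $F_i$ to each nonzero term $\alpha_{i,v}t^v$, and let $D$ be the union of the resulting data. Its bundles over $F_i$ have rank at least $\max(v_i,1)$, and
\[
\chi(D)\equiv\kappa\pmod{H_*(F)\otimes R[u]}.
\]
Since $y|_F\in H^*(F)[u]$, the hypothesis on $\kappa$ gives $\langle y|_F,\chi(D)\rangle\in R[u]$ for all $y$. By Proposition \ref{prop:criterion}, $D$ is the datum of a map $f_0$.

Setting all $a_i=0$ in the congruence gives $\kappa(f_0)\equiv\kappa$ modulo $H_*(F)[u]$. All the ranks are positive, so $\kappa(f_0)$ involves only positive powers of $t$. Hence $\kappa(f_0)=\kappa-\kappa_0$. The class $\kappa_0$ is supported on the components with $v_i=0$. Represent it by a manifold with trivial action mapping to those components, and add this map to $f_0$.
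\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Suppose first that $D_i(x)\leq c_i$ for all $i$. By \eqref{eq:order} and \eqref{eq:kappa}, Theorem \ref{thm:core} applies to $\kappa(x)$ with $v_i=c_i-D_i(x)$. The resulting map $f_1$ has $\wt(f_1)\leq\max D_i(x)\leq q$, and $\kappa(x-[f_1]_q)=0$. By Lemma \ref{lem:free}, $x-[f_1]_q=[f_2]_q$ for a map $f_2$ from a free manifold. Then $f=f_1\sqcup f_2$ represents $x$ and has the fixed set required in (iii).

Conversely, suppose $x=[f]_q$ and all fixed components over $F_i$ have codimension at least $v\geq0$. Then the $F_i$-component of $\kappa(x)=\kappa(f)$ lies in $t^vH_*(F_i)[t]$, so $v\leq c_i-D_i(x)$. This completes (ii) and (iii).

For general $x$, let $\alpha_r\in H_*(F)$ be the coefficient of $u^r$ in $\kappa(x)$, for $r\geq1$. By \eqref{eq:order} it is supported on the components with $c_i\leq q-r$. Represent it by a map $g_r\colon M_r\to F$ into those components, and give $M_r$ the trivial action. As a map to $X$, it has $\wt(g_r)\leq q-r$ and $\kappa(g_r)=\alpha_r$. So $x'=x-\sum_r\rho^r[g_r]_{q-r}$ has $\kappa(x')\in H_*(F)[t]$, and (ii) applies to $x'$. This proves (i).
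\end{proof}

\subsection{Homology}
Let $Y\subset\R^{a,b}$ be an $m$-dimensional $C_2$-manifold whose fixed components have codimension at least $v$. Its normal bundle $\nu$ has weights at most $b-v$. We define $[Y]_v$ to be the image of $U_{\nu,b-v}$ under the equivariant Atiyah duality isomorphism $\tH^{a-m,b-v}(Y^\nu)\cong H_{m,v}(Y)$ of \cite[III.5]{LMS}.

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Up to equivariant homotopy, $X$ is a retract of a compact smooth invariant neighborhood $Q$ in some $\R^{a,b}$. It is therefore a retract of the double $\hat X$ of $Q$, and it suffices to prove the theorem for $\hat X$.

The double is the smoothed boundary of $Q\times[0,1]\subset\R^{a+1,b}$. So it has normal bundle $\R^{1,0}$, and all its fixed components have codimension $b$. Atiyah duality gives $H_{m,v}(\hat X)\cong H^{a-m,b-v}(\hat X)$. The dual of a map is its collapse map, so $f_*[Y]_v$ corresponds to $[f]_{b-v}$. Since $b-v\leq b$, Theorem \ref{thm:maps}(ii) shows that every class has the form $[f]_{b-v}$. The inequality $\wt(f)\leq b-v$ says that all fixed components of $Y$ have codimension at least $v$.
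\end{proof}

\section{Fundamental classes of submanifolds}\label{sec:embedded}

Let $\E(X)\subset H^{*,*}(X)$ be the $\M_2$-submodule generated by the classes $[Y]_q$ of invariant submanifolds. We prove the two halves of Theorem \ref{thm:embedded} separately.

In a compact manifold of dimension at most $3$, every mod $2$ homology class is represented by a closed submanifold of the interior. This follows from transversality in codimension one, and the remaining cases are points, curves and closed components. We use this fact without further comment.

\begin{theorem}\label{thm:three}
If $n=\dim X\leq3$, then $\E(X)=H^{*,*}(X)$.
\end{theorem}

\begin{proof}
We may assume that $X/C_2$ is connected. Remove an open tubular neighborhood of $F$ from $X$, and let $M$ be the quotient of what remains. If the action is nontrivial, then $M$ is a connected compact manifold with boundary $\bigsqcup P(N_i)$. Otherwise $M$ is empty.

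\emph{Step 1: classes supported away from $F$.} We have
\[
H^{p,q}(X,F)\cong H^p(M,\partial M)\cong H_{n-p}(M).
\]
Represent a class by a submanifold of the interior of $M$, and let $Y\subset X$ be its preimage. Then $Y$ is free, and the image of the class in $H^{p,q}(X)$ is $[Y]_q$. By Lemma \ref{lem:facts}(iii), this accounts for all classes of weight $-1$. It also accounts for all classes $x$ of weight $q\geq0$ with $\kappa(x)=0$.

\emph{Step 2: nonnegative weights.} Let $x\in H^{p,q}(X)$ with $q\geq0$. By Step 1, it suffices to find an element of $\E(X)$ in the same bidegree with the same value of $\kappa$. As in the proof of Theorem \ref{thm:maps}(i), we subtract classes $\rho^r[M_r]_{q-r}$, now with $r\geq0$ and with $M_r$ embedded in $F$. We may then assume that $\kappa(x)$ is a nonzero element of $tH_*(F)[t]$. This forces the action to be nontrivial and $0\leq p\leq n-1$. There are three cases.

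If $p=0$, then $\bar x=1$, and $\kappa(x)=\kappa([X]_q)$.

If $p=n-1\geq1$, then $\kappa(x)=\sum_{i\in I}[z_i]\,t$ for some set $I$ of components and points $z_i\in F_i$. By \eqref{eq:order}, $c_i-1\leq q$ for $i\in I$. Taking $y=1$ in \eqref{eq:kappa} shows that $|I|$ is even, so we can divide $I$ into pairs. For a pair $\{i,j\}$, choose an embedded arc in $M$ from a point of $P(N_i)$ over $z_i$ to a point of $P(N_j)$ over $z_j$, and extend it radially to $F$. Its preimage is an embedded circle $C\cong S^{1,1}$ of weight $\max(c_i,c_j)-1\leq q$, and $\kappa([C]_q)=([z_i]+[z_j])t$. Summing over the pairs gives $\kappa(x)$.

The last case is $n=3$ and $p=1$. The group $H^1_{\Bor}(X)$ classifies equivariant double covers of $X$, so $\bar x=w_1(L)$ for an equivariant line bundle $L$. We construct an equivariant section of $L$ that is transverse to zero. Identify $L$ near $F_i$ with the pullback of $L|_{F_i}$.
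\begin{itemize}
\item If $C_2$ acts trivially on $L|_{F_i}$, pull back a transverse section of $L|_{F_i}$.
\item If $C_2$ acts by $-1$, then $D_i(x)=1$. So $q\geq1$, and $c_i\geq2$ because $\kappa(x)$ is divisible by $t$. The bundle $\operatorname{Hom}(N_i,L|_{F_i})$ then has rank $c_i>\dim F_i$, so it has a nowhere zero section. This is a linear surjection $N_i\to L|_{F_i}$, and we use it as the section near $F_i$.
\end{itemize}
Extend over the free part by ordinary transversality on the quotient. The zero set $Y$ has normal bundle $L|_Y$, so its weight is at most $q$. The Borel image of $[Y]_q$ is $w_1(L)=\bar x$, and hence $\kappa([Y]_q)=\kappa(x)$.

\emph{Step 3: weights $q\leq-2$.} By Step 1, $\tau^{-1-q}x=[Y]_{-1}$ for a free submanifold $Y$. So $x-[Y]_q$ is killed by a power of $\tau$. By Theorem \ref{thm:may} it lies in the sum of the free summands. Their generators have nonnegative weight, so they lie in $\E(X)$ by Step 2.
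\end{proof}

\begin{theorem}\label{thm:counter}
Let $n\geq4$ and let $X=X_4\times(S^1)^{n-4}$, with $X_4$ as in Example \ref{ex:four} and the trivial action on the circles. Then $H^{*,*}(X)$ is not generated by fundamental classes of equivariant immersions.
\end{theorem}

\begin{proof}
The fixed set has two components $F_1,F_2\cong S^2\times(S^1)^{n-4}$. Each has codimension $2$, and $N_i$ restricts to $TS^2$ on $S^2\times pt$. Choose points $z_i\in F_i$ and define an $\M_2$-linear map
\[
\delta\colon H^{*,*}(X)\to\M_2,\qquad\delta(y)=y|_{z_1}+y|_{z_2}.
\]
The class in Example \ref{ex:four} pulls back to a class $x$ with $\delta(x)=\rho$. The ideal $J=\rho^2\M_2$ does not contain $\rho$. It does contain the bottom cone and all elements of topological degree at least $2$. It suffices to show that $\delta([f]_q)\in J$ for every immersion $f\colon Y\to X$.

Let $p$ be the codimension of $f$. If $p\geq2$, the claim is clear. If $p=0$, then $\delta([f]_q)$ has zero Borel image because $X$ is connected, so it lies in the bottom cone.

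Suppose $p=1$, and let $Z$ be a component of $Y^{C_2}$ over $F_i$. The derivative of $f$ immerses $Z$ in $F_i$ and embeds $\nu_Z$ in the pullback of $N_i$. So $\nu_Z$ has rank $1$ or $2$. If it has rank $1$, then $\dim Z=\dim F_i$, and $Z\to F_i$ is a covering map. The sphere $S^2\times pt$ lifts to $Z$, so $TS^2$ has a line subbundle, which is impossible. Hence every $\nu_Z$ has rank $2$, and $\wt(f)\leq0$. Since $H^{1,q}(pt)=0$ for $q\leq0$, and $[f]_q=\tau^q[f]_0$ for $q\geq0$, we get $\delta([f]_q)=0$.
\end{proof}

Theorems \ref{thm:three} and \ref{thm:counter} together prove Theorem \ref{thm:embedded}. In higher dimensions, the control on the fixed set in Theorem \ref{thm:maps} allows a general position argument.

\begin{corollary}\label{cor:range}
Let $X$ be an $n$-dimensional $C_2$-manifold and put $d_i=\dim F_i$. Suppose that $2p>n$, and that $p>d_i$ and $2(p-q)>d_i$ for all $i$. Then $H^{p,q}(X)\subset\E(X)$.
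\end{corollary}

\begin{proof}
Write a class as in Theorem \ref{thm:maps}(i), and put $m=n-p=\dim Y$. Every component of $M_r$ or of $Y^{C_2}$ over $F_i$ has dimension at most
\[
m+q-c_i=d_i-(p-q)<d_i/2.
\]
So each $g_r$ is homotopic to an embedding in $F$, and so is $f|_{Y^{C_2}}$.

For a fixed component $Z$ over $F_i$, we have $\dim Z+\operatorname{rank}\nu_Z=m<c_i$. So there is a bundle monomorphism $\nu_Z\to N_i|_Z$. We may therefore deform $f$ equivariantly to a map that is a fiberwise linear embedding near $Y^{C_2}$.

Outside this neighborhood $Y$ is free, so ordinary general position applies. Since $m+d_i<n$, we can make $Y\setminus Y^{C_2}$ miss $F$. Since $2m<n$, we can then make $(Y\setminus Y^{C_2})/C_2\to(X\setminus F)/C_2$ an injective immersion. Both changes can be made away from $Y^{C_2}$. Now $f$ is an embedding, and its class has not changed.
\end{proof}

\appendix
\section{An algebraic property of fixed data}\label{app}

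In this appendix we prove Proposition \ref{prop:key}. Let $I$ be the set of $i\geq1$ such that $i+1$ is not a power of $2$, and consider the subring
\[
S=\Z/2\big[\,t,\ u^{\lceil i/2\rceil}a_i\ (i\in I)\,\big]\subset R[u^{\pm1}].
\]
It is polynomial on these generators, whose degrees $1$ and $\lfloor i/2\rfloor$ are positive. So $S$ is finite-dimensional in each degree. Put $S_0=S\cap R[u]$.

\begin{lemma}\label{lem:S}
The coefficients of $K(y)$ lie in $S_0$. If $D$ is a datum over a point whose bundles have rank at least $k$, then $\chi(D)\in t^kS$.
\end{lemma}

\begin{proof}
Put $A_j=u^ja_{2j-1}$ and $A_j'=u^ja_{2j}$, which lie in $S$. Note that $A_1=0$. From \eqref{eq:h},
\begin{align*}
h(y)/y&=1+\sum_{j\geq1}(A_j+A'_jy)\,y^{j-1}(1+ty)^j,\\
t\,h(u+y)&=1+ty+\sum_{j\geq1}(tA_j+A'_j+tA'_jy)\,y^j(1+ty)^j.
\end{align*}
Both series lie in $1+yS[[y]]$, and the first also lies in $R[u][[y]]$. Hence $K(y)\in S_0[[y]]$ and $1/h(u+y)\in tS[[y]]$. Both claims follow.
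\end{proof}

The following manifolds are the ones used by Boardman \cite{Bo}.

\begin{lemma}\label{lem:generators}
For each $i\in I$ there is an $i$-dimensional $C_2$-manifold $Y_i$ with $s_i[Y_i]\neq0$ whose fixed components have codimension at least $\lceil i/2\rceil$.
\end{lemma}

\begin{proof}
Let $C_2$ act on $\R P^{2j}$ by $x_l\mapsto(-1)^lx_l$. The fixed set is $\R P^j\sqcup\R P^{j-1}$, and $s_{2j}[\R P^{2j}]=2j+1$ is odd. This handles $i=2j$.

If $i=2j-1$, then $j$ is not a power of $2$. So $j=a+b$ with $1\leq a\leq b$ and $\binom ja$ odd. Let $Y_i\subset\R P^{2a}\times\R P^{2b}$ be the Milnor hypersurface $\sum_{l=0}^{2a}x_ly_l=0$, which is invariant under the diagonal action. By \cite{Mi}, $s_i[Y_i]=\binom{2j}{2a}$, which is odd. The fixed components of the ambient product have dimensions $j$, $j-1$, $j-1$ and $j-2$. The one of dimension $j$ is connected and is not contained in $Y_i$. So $Y_i^{C_2}$ has dimension at most $j-1$.
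\end{proof}

Let $\zeta_i$ be the value of $\chi$ on the datum of $Y_i\to pt$.

\begin{lemma}\label{lem:poly}
We have $\zeta_i\in R[u]$, and $S=\Z/2[\,t,\ u^{\lceil i/2\rceil}\zeta_i\ (i\in I)\,]$.
\end{lemma}

\begin{proof}
Regard $TY_i$ as a bundle over the Borel construction. On a fixed component $Z$, the class $K(TY_i)$ restricts to $K(TZ)\prod_lK(u+x_l)$, where the $x_l$ are the roots of $\nu_Z$. Apply \eqref{eq:integral} to the coefficient of each monomial in the generators of $R$. This gives $\zeta_i=\int_{Y_i}K(TY_i)$, so $\zeta_i\in R[u]$ and $\zeta_i\equiv K_0[Y_i]\pmod u$.

The elements $K_0[Y_i]$ are polynomial generators of $R$, so $u$ and the $\zeta_i$ are algebraically independent. Hence $t$ and the elements $u^{\lceil i/2\rceil}\zeta_i$ are algebraically independent. They lie in $S$ by Lemmas \ref{lem:S} and \ref{lem:generators}, and their degrees are $1$ and $\lfloor i/2\rfloor$. The subring they generate thus has the same finite dimension as $S$ in each degree, so it equals $S$.
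\end{proof}

\begin{lemma}\label{lem:point}
Let $v\geq1$. Every homogeneous element of $t^vS$ is congruent modulo $R[u]$ to $\chi(D)$, for a datum $D$ over a point whose dimension is the degree of the element and whose bundles have rank at least $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poly}, it suffices to treat a monomial $t^s\prod\zeta_i^{n_i}$ with
\[
s+\sum n_i\lceil i/2\rceil\geq v.
\]
If $s\leq0$, the monomial lies in $R[u]$, and we take the empty datum. If $s>0$, take the datum of $\prod Y_i^{n_i}$ and add a trivial bundle of rank $s$ to each of its bundles. Since $h(u)=u$, this multiplies $\chi$ by $t^s$, so we obtain the monomial. The ranks are at least $s+\sum n_i\lceil i/2\rceil\geq v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Choose a homogeneous basis $\{\alpha_l\}$ of $H_*(F)$, and represent $\alpha_l$ by a map $g_l\colon M_l\to F$. Regard $M_l$ with the zero bundle as a datum, and let $\mu_l$ be its value under $\chi$. By Lemma \ref{lem:S}, $\mu_l$ equals $\alpha_l$ plus an $S_0$-combination of basis elements of lower degree. Inverting this unitriangular system gives $\alpha=\sum_l\sigma_l\mu_l$ with homogeneous $\sigma_l\in S_0$.

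By Lemma \ref{lem:point}, $t^v\sigma_l=\chi(D_l)+\pi_l$, where $\pi_l\in R[u]$ and $D_l$ is a datum over a point whose bundles have rank at least $v$. Let $D$ be the union of the products $D_l\times M_l$. It has dimension $d+v$, its bundles have rank at least $v$, and
\[
\alpha t^v=\chi(D)+\sum_l\pi_l\mu_l.
\]
The last sum lies in $H_*(F)\otimes R[u]$, as required.
\end{proof}

\end{document}
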